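\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{A proof of the binomial positivity conjecture\\ for Chern classes of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total Chern class of the $d$-th symmetric power of a rank two vector bundle is $\prod_{i=0}^d(1+ix+(d-i)y)$. Let $A_{k,j}(d)$ be the coefficient of the Schur polynomial $s_{(k-j,j)}(x,y)$ in this product. In 2026 B\'erczi and Feh\'er conjectured that the polynomial $A_{k,j}(d)$ has nonnegative coefficients in the binomial basis, and they proved this for $j\le 1$. We give a subtraction-free recursion in $d$ and deduce the conjecture for all $j$. We obtain positivity in the elementary symmetric basis, at the smallest possible center, and we determine which coefficients vanish. A second recursion extends the positivity to all two-row Schur coefficients in every rank.
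\end{abstract}

\section{Introduction}
Let $\N=\{0,1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$, and put $e_1=x+y$ and $e_2=xy$. For an integer $d\ge -1$ define
\[
C(d)=\prod_{i=0}^{d}\bigl(1+ix+(d-i)y\bigr),
\]
so that $C(-1)=C(0)=1$. If $E$ is a rank two vector bundle with Chern roots $x$ and $y$, then $C(d)$ is the total Chern class of $\mathrm{Sym}^dE$. We write $c_k(d)$ for its homogeneous part of degree $k$, with $c_k(d)=0$ for $k<0$, and expand in Schur polynomials:
\begin{equation}\label{eq:schur}
c_k(d)=\sum_{0\le j\le k/2}A_{k,j}(d)\,s_{(k-j,j)}(x,y).
\end{equation}
The integers $A_{k,j}(d)$ count lines on the members of a general linear system of hypersurfaces of degree $d$, subject to a Schubert condition. For instance, $A_{4,2}(3)=27$ is the number of lines on a smooth cubic surface.

For fixed $d$, and in any rank, the Chern classes of $\mathrm{Sym}^dE$ are Schur positive. This follows from the work of Fulton and Lazarsfeld \cite{FL}; see Pragacz \cite{Pr} and Billey, Rhoades, and Tewari \cite{BRT}. B\'erczi and Feh\'er \cite{BF} studied the dependence on $d$. Each $A_{k,j}(d)$ is a polynomial in $d$. Writing $(\Delta f)(d)=f(d+1)-f(d)$, its Newton expansion with center $m$ is
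\begin{equation}\label{eq:newton}
A_{k,j}(d)=\sum_{r\ge0}(\Delta^rA_{k,j})(m)\binom{d-m}{r}.
\end{equation}
They conjectured that all coefficients in the basis $\binom dr$ are nonnegative \cite[Conjecture 3.2]{BF}, a property they call \emph{rank-two binomial positivity}. They also conjectured that the nonzero coefficients form a log-concave sequence without internal zeros \cite[Conjecture 3.3]{BF}.

\begin{example}\label{ex:table}
Table \ref{tab} lists $(\Delta^rA_{3,1})(m)$ in row $r$ and column $m$.
\begin{table}[h!]
\centering
\begin{tabular}{|c|rrrrrr|}\hline
$r,m$ & $-2$ & $-1$ & 0 & 1 & 2 & 3\\ \hline
0 & 2 & 0 & 0 & 0 & 4 & 42\\
1 & $-2$ & 0 & 0 & 4 & 38 & 178\\
2 & 2 & 0 & 4 & 34 & 140 & 402\\
3 & $-2$ & 4 & 30 & 106 & 262 & 528\\
4 & 6 & 26 & 76 & 156 & 266 & 406\\
5 & 20 & 50 & 80 & 110 & 140 & 170\\
6 & 30 & 30 & 30 & 30 & 30 & 30\\ \hline
\end{tabular}
\caption{Iterated differences of $A_{3,1}(d)$}\label{tab}
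\end{table}

\noindent The columns $m=0$ and $m=-1$ give
\begin{align*}
A_{3,1}(d)&=4\binom d2+30\binom d3+76\binom d4+80\binom d5+30\binom d6\\
&=4\binom{d+1}3+26\binom{d+1}4+50\binom{d+1}5+30\binom{d+1}6 .
\end{align*}
The column $m=-2$ has negative entries.
\end{example}

B\'erczi and Feh\'er proved binomial positivity for $j=0$ and $j=1$, and log-concavity for $j=0$. To our knowledge no further case of either conjecture was known. The next theorem contains their positivity conjecture as the case $m=0$ of part (b).

\begin{theorem}\label{thm:main}
Let $k\ge1$, $r\ge0$, and $m\ge-1$ be integers.
\begin{enumerate}
\item[(a)] The symmetric polynomial $(\Delta^rc_k)(m)$ lies in $\N[e_1,e_2]$.
\item[(b)] Let $0\le j\le k/2$. Put $\rho=k+1$ if $j=0$, and $\rho=k$ if $j\ge1$. Then $(\Delta^rA_{k,j})(m)$ is a positive integer if $\rho-m-1\le r\le 2k$, and it is zero otherwise.
\end{enumerate}
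\end{theorem}

The proof is in Section \ref{sec:two}. Part (a) is stronger than Schur positivity, and by Example \ref{ex:table} the bound $m\ge-1$ cannot be lowered. Part (b) also shows that there are no internal zeros, as \cite[Conjecture 3.3]{BF} predicts. We do not prove the log-concavity inequalities in that conjecture.

We follow the strategy by which Diaz-Lopez, Harris, Insko, and Omar proved the positivity conjecture for peak polynomials \cite{DHIO}. By inserting a new largest letter into a permutation, they wrote the first difference of a peak polynomial as a sum of smaller peak polynomials, and induction then made all higher differences nonnegative. Here the objects are weighted set partitions of $[d+1]$, and the recursion records the block that receives the new largest letter. To find the weights we use the classical generating function of the Gould polynomials \cite{Go,RKO}. These polynomials count forests by ascents and descents, as shown by E\u{g}ecio\u{g}lu and Remmel \cite{ER} and by Gessel and Seo \cite{GS}.

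The same strategy applies in higher rank. For $n\ge2$ let $c^{(n)}_k(d)$ be the degree $k$ part of
\[
\prod_{\alpha\in\N^n,\ |\alpha|=d}(1+\alpha_1x_1+\cdots+\alpha_nx_n),
\]
where $x_1=x$ and $x_2=y$. This is the $k$-th Chern class of $\mathrm{Sym}^d$ of a bundle of rank $n$.

\begin{theorem}\label{thm:rank}
For all $n\ge2$, $k,r\ge0$, and $m\ge-1$ we have
\[
(\Delta^rc^{(n)}_k)(m)\in\N[\,x_1+x_2,\ x_1x_2,\ x_3,\ldots,x_n\,].
\]
In particular, in every rank, the coefficient in $c_k^{(n)}(d)$ of any monomial, and of any Schur polynomial with at most two rows, has a nonnegative expansion in the basis $\binom{d-m}{r}$.
\end{theorem}

Theorem \ref{thm:rank} is proved in Section \ref{sec:rank}. We do not know whether its conclusion holds for Schur polynomials with three or more rows.

\section{Binomial positivity in rank two}\label{sec:two}
The coefficients of our recursion are the following two families of polynomials.

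\begin{definition}
For $m\ge1$ let
\[
\eps_m=\prod_{i=1}^{m-1}\bigl(ix+(m-i)y\bigr),\qquad
\kappa_m=(m-1)\,e_2\sum_{a=1}^{m-1}\binom{m-2}{a-1}\eps_a\,\eps_{m-a}.
\]
They are homogeneous of degrees $m-1$ and $m$, respectively.
\end{definition}

Pair the factors of $\eps_m$ indexed by $i$ and $m-i$. Their product is
\[
\bigl(ix+(m-i)y\bigr)\bigl((m-i)x+iy\bigr)=i(m-i)\,e_1^2+(m-2i)^2\,e_2,
\]
and for even $m$ the unpaired factor is $\frac m2e_1$. Hence
\begin{equation}\label{eq:epos}
\eps_m,\ \kappa_m\in\N[e_1,e_2],\qquad\text{and the coefficient of $e_1^{m-1}$ in $\eps_m$ is positive.}
\end{equation}
The positivity of $\eps_m$ is known; see Gonz\'alez D'Le\'on \cite{GD} for combinatorial interpretations.

\begin{example}
The first values are
\[
\begin{array}{llll}
\eps_1=1,&\eps_2=e_1,&\eps_3=2e_1^2+e_2,&\eps_4=6e_1^3+8e_1e_2,\\
\kappa_1=0,&\kappa_2=e_2,&\kappa_3=4e_1e_2,&\kappa_4=18e_1^2e_2+6e_2^2.
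\end{array}
\]
\end{example}

We now express $C(d+1)$ through the earlier total Chern classes, using no subtraction.

\begin{theorem}\label{thm:rec}
For every $d\ge-1$,
\begin{equation}\label{eq:rec}
C(d+1)=C(d)+\sum_{i=1}^{d+1}\binom{d+1}{i}\,(\eps_{i+1}+\kappa_{i+1})\,C(d-i).
\end{equation}
Equivalently,
\begin{equation}\label{eq:part}
C(d)=\sum_{\pi}\ \prod_{B\in\pi}\bigl(\eps_{|B|}+\kappa_{|B|}\bigr),
\end{equation}
where $\pi$ runs over the set partitions of $[d+1]$.
\end{theorem}

\begin{proof}
We work over the field $K=\mathbb Q(x,y)$. Define the Gould polynomials $Q_0(t)=1$ and
\[
Q_m(t)=t\prod_{i=1}^{m-1}\bigl(t+ix+(m-i)y\bigr)\qquad(m\ge1),
\]
and the operator on $K[t]$
\[
(Lf)(t)=\frac{f(t-y)-f(t-x)}{x-y}.
\]
Since $Lt^a=at^{a-1}+(\text{lower terms})$, the kernel of $L$ consists of the constants.

We first recall the generating function of the $Q_m$. We claim that $LQ_m=mQ_{m-1}$ for $m\ge1$. This is clear for $m=1$. For $m\ge2$ put $P=Q_{m-1}(t)/t$. Then
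\[
Q_m(t-y)=(t-y)\bigl(t+(m-1)x\bigr)P,\qquad Q_m(t-x)=(t-x)\bigl(t+(m-1)y\bigr)P.
\]
Their difference is $m(x-y)tP$, which proves the claim.

Let $\ell(u)=(e^{-yu}-e^{-xu})/(x-y)=u+\cdots$, and let $F(z)\in K[[z]]$ be its compositional inverse. Then $Le^{tF}=\ell(F)e^{tF}=ze^{tF}$. Thus the coefficients of $z^m/m!$ in $e^{tF}$ satisfy the same relations under $L$ as the $Q_m$, and they have the same values at $t=0$. By induction on $m$,
\begin{equation}\label{eq:gould}
\sum_{m\ge0}Q_m(t)\frac{z^m}{m!}=e^{tF(z)}.
\end{equation}
The coefficient of $t$ in \eqref{eq:gould} gives $F(z)=\sum_{m\ge1}\eps_mz^m/m!$.

Next we pass to Chern classes. For $m\ge0$ we have
\[
\frac{Q_{m+1}(t)}{t}=\prod_{i=0}^{m-1}\bigl(t+e_1+ix+(m-1-i)y\bigr),
\]
which equals $C(m-1)$ at $t=1-e_1$. Differentiate \eqref{eq:gould} in $z$, divide by $t$, and set $t=1-e_1$. This gives
\begin{equation}\label{eq:G}
G(z):=\sum_{m\ge0}C(m-1)\frac{z^m}{m!}=F'(z)\,e^{(1-e_1)F(z)}.
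\end{equation}
The negative term in the exponent disappears when we take the logarithmic derivative. Indeed, differentiating $\ell(F)=z$ twice gives $\ell'(F)=1/F'$ and $F''/F'=-\ell''(F)\,(F')^2$. Since $\ell''+e_1\ell'+e_2\ell=0$, we obtain
\[
\frac{F''}{F'}=e_1F'+e_2z(F')^2 .
\]
By \eqref{eq:G} and the definition of $\kappa_m$,
\[
\frac{G'}{G}=\frac{F''}{F'}+(1-e_1)F'=F'+e_2z(F')^2=\sum_{i\ge0}(\eps_{i+1}+\kappa_{i+1})\frac{z^i}{i!}.
\]
Multiply by $G$ and compare coefficients of $z^{d+1}/(d+1)!$. Because $\eps_1+\kappa_1=1$, the result is \eqref{eq:rec}.

Finally, let $W(d)$ be the right side of \eqref{eq:part}, so that $W(-1)=1$. Sort the partitions of $[d+2]$ by the block that contains the largest letter $d+2$.

\noindent\textbf{Case 1:} The letter $d+2$ is alone in its block. This block has weight $1$, so these partitions contribute $W(d)$.

\noindent\textbf{Case 2:} The letter $d+2$ shares its block with $i\ge1$ other letters. There are $\binom{d+1}{i}$ choices for them, the block has weight $\eps_{i+1}+\kappa_{i+1}$, and the remaining $d+1-i$ letters contribute $W(d-i)$.

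Thus $W$ satisfies \eqref{eq:rec} with the same initial value as $C$, and so $W=C$.
\end{proof}

Taking homogeneous parts turns Theorem \ref{thm:rec} into a formula for $\Delta c_k$ that involves only Chern classes of lower degree.

\begin{corollary}\label{cor:delta}
On the integers $d\ge-1$, each $c_k(d)$ is a polynomial in $d$. We have $c_0=1$, and for $k\ge1$ we have $c_k(-1)=0$ and the identity of polynomials
\begin{equation}\label{eq:delta}
(\Delta c_k)(d)=\sum_{i=1}^{k}\binom{d+1}{i}\Bigl(\eps_{i+1}\,c_{k-i}(d-i)+\kappa_{i+1}\,c_{k-i-1}(d-i)\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
We induct on $k$, the case $k=0$ being clear. Let $k\ge1$. By induction the right side of \eqref{eq:delta} is a polynomial in $d$. At an integer $d\ge-1$ its terms with $i>d+1$ vanish. The remaining terms make up the degree $k$ part of $C(d+1)-C(d)$, by \eqref{eq:rec}. Hence $\Delta c_k$ agrees with a polynomial on all integers $d\ge-1$, and so does $c_k$.
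\end{proof}

The main theorem now follows by induction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $B_{k,r}=(\Delta^rc_k)(-1)$, so that $c_k(d)=\sum_rB_{k,r}\binom{d+1}{r}$. Set $B_{k,r}=0$ if $k<0$ or $r<0$. Then $B_{0,0}=1$, and $B_{k,0}=B_{0,r}=0$ for $k,r\ge1$. Substitute these expansions into \eqref{eq:delta} and use
\begin{equation}\label{eq:binom}
\binom{M}{i}\binom{M-i}{s}=\binom{i+s}{i}\binom{M}{i+s}
\end{equation}
with $M=d+1$. Comparing coefficients of $\binom{d+1}{r-1}$ gives, for $k,r\ge1$,
\begin{equation}\label{eq:B}
B_{k,r}=\sum_{i=1}^{k}\binom{r-1}{i}\Bigl(\eps_{i+1}B_{k-i,\,r-1-i}+\kappa_{i+1}B_{k-i-1,\,r-1-i}\Bigr).
\end{equation}
By \eqref{eq:epos} and induction on $k$, every $B_{k,r}$ lies in $\N[e_1,e_2]$. For $m\ge-1$ we have
\begin{equation}\label{eq:shift}
(\Delta^rc_k)(m)=\sum_{s=0}^{m+1}\binom{m+1}{s}B_{k,r+s},
\end{equation}
and part (a) follows.

For part (b) we establish three facts.

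First, $B_{k,r}=0$ unless $k\le r\le2k$. This holds when $k=0$ or $r=0$. Otherwise, by induction, a nonzero term $B_{k-i,r-1-i}$ in \eqref{eq:B} forces $k+1\le r\le 2k-i+1$. A nonzero term $B_{k-i-1,r-1-i}$ forces $k\le r\le 2k-i-1$. Since $i\ge1$, both give $k\le r\le2k$.

Second, if $k\ge1$ and $k+1\le r\le2k$, then the coefficient of $e_1^k$ in $B_{k,r}$ is positive. For $r=k+1$, the term $i=k$ of \eqref{eq:B} contains $\eps_{k+1}B_{0,0}=\eps_{k+1}$, and \eqref{eq:epos} applies. For $r\ge k+2$ we have $k\ge2$ and $k\le r-2\le 2(k-1)$. The term $i=1$ contains $(r-1)e_1B_{k-1,r-2}$, and induction applies. No cancellation can occur, since all terms lie in $\N[e_1,e_2]$.

Third, the first fact gives $B_{k,k}=c_k(k-1)=\prod_{i=0}^{k-1}\bigl(ix+(k-1-i)y\bigr)$. Thus $B_{1,1}=0$, and $B_{k,k}=(k-1)^2e_2\,\eps_{k-1}$ for $k\ge2$. In the latter case $B_{k,k}$ is divisible by $e_2$ and has a positive coefficient on $e_2e_1^{k-2}$.

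By the Pieri rule, $e_2^ae_1^{k-2a}$ is a combination, with positive integer coefficients, of exactly those $s_{(k-j,j)}$ with $a\le j\le k/2$. The three facts therefore show that the coefficient of $s_{(k-j,j)}$ in $B_{k,r}$ is positive for $\rho\le r\le2k$ and zero otherwise. Since $\rho\le2k$, the interval $[r,r+m+1]$ meets $[\rho,2k]$ exactly when $\rho-m-1\le r\le2k$. Part (b) now follows from \eqref{eq:shift}.
\end{proof}

Formula \eqref{eq:part} also describes the coefficients explicitly. Singleton blocks have weight $1$, so $B_{k,r}$ is the degree $k$ part of the total weight of the partitions of $[r]$ without singletons. For example,
\[
B_{3,4}=\eps_4+3\cdot2\,\eps_2\kappa_2=6e_1^3+14e_1e_2=6s_{(3)}+26s_{(2,1)},
\]
in agreement with Table \ref{tab}. At $y=0$ a block $B$ has weight $(|B|-1)!\,x^{|B|-1}$. So for $j=0$ the model reduces to fixed-point-free permutations, which are the objects used in \cite{BF}.

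\section{Binomial positivity in higher rank}\label{sec:rank}
Fix $n\ge3$ and let $R=\N[x_1+x_2,\,x_1x_2,\,x_3,\ldots,x_n]$. A sum of elements of $R$ vanishes only if every summand vanishes.

\begin{definition}
A function $f$ on $\N$ is \emph{positive} if it is a finite sum $f(M)=\sum_rb_r\binom Mr$ with all $b_r\in R$.
\end{definition}

The recursion below contains factors $\binom{N(M)-a}{b}$, which need not be positive on their own. The following lemma handles them.

\begin{lemma}\label{lem:pos}
Let $f$ and $g$ be positive.
\begin{enumerate}
\item[(i)] The functions $f+g$, $fg$, and $M\mapsto f(M+1)$ are positive. If $h(0)\in R$ and $\Delta h$ is positive, then $h$ is positive.
\item[(ii)] Let $N$ be a positive function with integer values, and let $a,b\in\N$. If $f(M)=0$ whenever $N(M)<a$, then $M\mapsto\binom{N(M)-a}{b}f(M)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Sorting pairs of subsets of $[M]$ by their union shows that $\binom Mr\binom Ms$ is positive. The rest of (i) follows from Pascal's rule.

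For (ii), write $f(M)=\sum_rb_r\binom Mr$ and fix $r$ with $b_r\ne0$. Then $f(r)\ne0$, so $N(r)\ge a$. Together with (i), this gives
\[
N(r+v)-a=\sum_sp_s\binom vs\qquad(v\in\N)
\]
with all $p_s\in\N$. The right side counts the pairs $(T,i)$ with $T\subseteq[v]$ and $1\le i\le p_{|T|}$. Sort the $b$-element sets of such pairs by the union $U$ of their first components. The number of sets with a given union depends only on $|U|$, and it is zero for large $|U|$. Hence
\[
\binom{N(r+v)-a}{b}=\sum_sq_s\binom vs
\]
for some $q_s\in\N$, almost all zero. By \eqref{eq:binom},
\[
\binom{N(M)-a}{b}\binom Mr=\sum_sq_s\binom{r+s}{r}\binom{M}{r+s}
\]
for $M\ge r$. For $0\le M<r$ both sides vanish. Multiplying by $b_r$ and summing over $r$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By \eqref{eq:shift}, which holds in any rank, it suffices to treat $m=-1$. We induct on $n$. The case $n=2$ is Theorem \ref{thm:main}(a), together with $c_0=1$. Let $n\ge3$, and for $M\in\N$ put
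\[
f_k(M)=c_k^{(n)}(M-1),\qquad g_k(M)=c_k^{(n-1)}(M),\qquad N(M)=\binom{M+n-2}{n-1}.
\]
Each $g_k$ is positive by the induction hypothesis, and $N$ is positive by Vandermonde's identity. There are $N(M)$ vectors $\beta\in\N^n$ with $|\beta|=M-1$, so $f_a(M)=0$ whenever $N(M)<a$. We must show that each $f_k$ is positive.

View $\alpha\in\N^n$ with $|\alpha|=M$ as a multiset of $M$ letters from $[n]$, and distinguish two cases.

\noindent\textbf{Case 1:} The largest letter $n$ does not occur. The product of the factors $1+\alpha\cdot x$ over these $\alpha$ is $\sum_cg_c(M)$.

\noindent\textbf{Case 2:} The letter $n$ occurs. Then $\alpha$ arises by inserting $n$ into a unique multiset $\beta$ of size $M-1$. The product of the factors over these $\alpha$ is
\[
\prod_{|\beta|=M-1}(1+x_n+\beta\cdot x)=\sum_{a=0}^{N(M)}f_a(M)\,(1+x_n)^{N(M)-a}.
\]
Multiply the two products and take the part of degree $k$. The term with $a=k$ is $f_k(M)$, so
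\begin{equation}\label{eq:rank}
(\Delta f_k)(M)=\sum_{\substack{a+b+c=k\\ a<k}}x_n^b\binom{N(M)-a}{b}f_a(M)\,g_c(M).
\end{equation}
Now induct on $k$, starting from $f_0=1$. For $k\ge1$, Lemma \ref{lem:pos} shows that every term on the right of \eqref{eq:rank} is positive. Since $f_k(0)=0$, the function $f_k$ is positive. This proves the first assertion.

Every element of $R$ has nonnegative monomial coefficients. Setting $x_3=\cdots=x_n=0$ annihilates the Schur polynomials with more than two rows and sends the others to linearly independent Schur polynomials in $x,y$. The same specialization maps $R$ onto $\N[e_1,e_2]$, whose elements are Schur positive. This proves the second assertion.
\end{proof}

\end{document}
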